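# The slow–fast alternative for damped second order evolution equations without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghisi, Gobbino and Haraux classified the decaying solutions of $|u''+2\delta u'+Au|\le K(|u|^{1+p}+|A^{1/2}u|^{1+q})$ when the spectrum of $A$ has no finite accumulation point. We treat an arbitrary nonnegative self-adjoint operator. With $a_*=\max\{1/p,(1-q)/(2q)\}$, every nonzero decaying solution that is $o(t^{-a_*})$ is asymptotic, with vanishing relative error, to a solution of the linear equation. The exponent is optimal for every operator without a spectral gap at $0$. We also answer the two questions left open by these authors: decay in the norm of $H$ alone does not imply the alternative, and slow solutions exist, and are generic, without gradient structure.

## 1. Introduction

### 1.1 Setting

Let $H$ be a separable real Hilbert space, let $A\ge0$ be self-adjoint, and let $\delta,K,q>0$ and $0<p\le\infty$. A *solution* is a weak solution $u\in C([0,\infty);D(A^{1/2}))\cap C^1([0,\infty);H)$ of

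$$u''+2\delta u'+Au=g,\qquad |g|\le K\big(|u|^{1+p}+|A^{1/2}u|^{1+q}\big),\tag{1}$$

with $g\in C([0,\infty);H)$. If $p=\infty$, the term $|u|^{1+p}$ is omitted. We write

$$U=(u,u'),\qquad E=|u'|^2+|A^{1/2}u|^2,\qquad \|U\|^2=|u'+\delta u|^2+|A^{1/2}u|^2+\delta^2|u|^2 .$$

This norm is equivalent to the usual norm of $\mathcal H=D(A^{1/2})\times H$.

A solution $V=(v,v')$ with $g=0$ is *free*. We call $u$ *asymptotically free* if $\|U(t)-V(t)\|=o(\|U(t)\|)$ for some free $V\ne0$. Let $\mathcal D$ be the set of real parts of the roots of $z^2-2\delta z+\lambda$, for $\lambda\in\sigma(A)$.

### 1.2 Known results

**Theorem** (Ghisi–Gobbino–Haraux [1, Theorem 3.1]). *Assume that $\sigma(A)$ has no finite accumulation point and that $p<\infty$. Let $u\not\equiv0$ be a solution tending to $0$ in $D(A^{1/2})$. Then one of the following holds.*

- *Slow case: for large $t$,*
$$|u(t)|\ge ct^{-1/p},\qquad E(t)^{1/2}\le C|u(t)|^{1+p}.\tag{2}$$
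- *Fast case: there are a positive $r\in\mathcal D$ and a free $V\neq0$, made of modes of rate $r$, such that $\|U-V\|=o(e^{-\gamma t})$ for every $\gamma$ smaller than both $(1+\min\{p,q\})r$ and the next element of $\mathcal D$.*

The same paper constructs fast solutions with prescribed profile. Its Section 3 leaves two problems open.

- **(Q1)** Does the alternative hold if $u$ tends to $0$ only in $H$?
- **(Q2)** Do slow solutions exist without the gradient structure assumed in [2]?

To my knowledge, this theorem is still the best classification available for (1). Its parabolic analogue [3] has the same spectral hypothesis. Luo and Xiao [5, 6] obtain optimal rates and slow solutions for gradient nonlinearities with time-dependent damping. Choi and Hung [7] describe slow solutions more finely for elliptic and parabolic problems with analytic gradient structure. Genericity of slow solutions is known for model Neumann problems; see [4] and the introduction of [1].

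With continuous spectrum, profiles are known for linear equations [8, 9] and for concrete semilinear equations under additional assumptions on the data, as in [10]. The convexity method of Agmon and Nirenberg [11, 12] gives bounds on the norm of solutions of differential inequalities.

### 1.3 New results

Put $p_0=\min\{p,q\}$ and

$$a_*=\max\Big\{\frac1p,\frac{1-q}{2q}\Big\},\qquad \mu(a)=\min\Big\{ap-1,\;aq-\frac{1-q}2\Big\},\qquad E_*=2^{\min\{1,2/q\}}\Big(\frac{2\delta}K\Big)^{2/q}.$$

Then $\mu(a)>0$ for $a>a_*$, and $\mu(a_*)=0$ if $a_*>0$.

**Theorem 1.** *Let $A\ge0$ be any self-adjoint operator. Let $u\not\equiv0$ be a solution with*

$$|u(t)|\to0,\qquad \liminf_{t\to\infty}E(t)<E_*.\tag{3}$$

*Then $\|U(t)\|\to0$, the limit $r=-\lim t^{-1}\log\|U(t)\|$ exists and belongs to $\mathcal D$, and*

$$u\text{ is asymptotically free}\qquad\text{or}\qquad\limsup_{t\to\infty}t^{a_*}|u(t)|>0.\tag{4}$$

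*More precisely:*

1. *If $r>0$, then for every $\gamma<(1+p_0)r$ there is a free $V$ with $\|U-V\|=O(e^{-\gamma t})$.*
2. *If $r=0$, then $E=o(|u|^2)$. If moreover $|u|=o(t^{-a_*})$, then $u$ is asymptotically free. If $|u|=O(t^{-a})$ with $a>a_*$, there is a free $V$ with $\|U-V\|=O(t^{-\mu(a)}\|U\|)$.*
3. *If $r=0$, $p<\infty$, and $0$ is not an accumulation point of $\sigma(A)$, then (2) holds.*

Theorem 1 contains the theorem of [1]. Decay in $D(A^{1/2})$ implies $E\to0$, because $E'\le-2\delta E+2\delta|A^{1/2}u|^2+|g|^2/(2\delta)$. When $\mathcal D$ is finite, the profile of [1] is the component of rate $r$ of the solution $V$ in part 1; this component does not depend on $\gamma>r$.

Without a gap at $0$, free solutions can decay arbitrarily slowly, so the two options in (4) can overlap.

**Theorem 2 (sharpness).**

(a) *Let $0$ be an accumulation point of $\sigma(A)$. Let $a\ge a_*$, $a>0$ and $\varepsilon>0$. There is a solution with $r=0$, $\|U(t)\|\le\varepsilon t^{-a}$ and $\liminf e^{\sqrt t}\|U(t)\|<\infty$, for which no free $V$ satisfies $\|U-V\|=o(t^{-\mu(a)}\|U\|)$.*

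(b) *Let $E_0>2(2\delta/K)^{2/q}$. There are a coercive $A$ with compact resolvent and a smooth Lipschitz map $f:D(A^{1/2})\to H$, with $|f(u)|\le K|A^{1/2}u|^{1+q}$, such that $u''+2\delta u'+Au=f(u)$ has a solution with*
$$E(t)\to E_0,\qquad |u(t)|=e^{-(c+o(1))\sqrt t}\quad\text{for some }c>0.$$

By (a), for every operator without a gap at $0$ the exponents $a_*$ and $\mu(a)$ are optimal, and when $a_*>0$ the upper limit in (4) cannot be replaced by a lower limit. In particular $q$, which plays no role in (2), does affect the threshold in general. The spectral condition in part 3 is also necessary.

Part (b) answers (Q1) negatively and shows that $E_*$ is optimal for $q\le2$. I do not claim that $E_*$ is optimal for $q>2$.

Now let $g=f(u)$, where $f$ is defined on an open ball about $0$ in $D(A^{1/2})$. Assume, as in [1], that $f(0)=0$ and, for some finite $p$,

$$|f(u)-f(v)|\le C_f\big(|u|_{D(A^{1/2})}^p+|v|_{D(A^{1/2})}^p\big)|u-v|_{D(A^{1/2})}.\tag{5}$$

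Then (1) holds with $q=p$, and $a_*=1/p$.

**Theorem 3.** *Let $A\ge0$ be any self-adjoint operator, and assume (5).*

(a) *For every free $V\ne0$ with $\|V\|=o(t^{-1/p})$, there is a solution on some half-line $[T,\infty)$ with $\|U-V\|=o(\|V\|)$.*

(b) *If $0\in\sigma(A)$, there is $\varepsilon_0>0$ such that the initial data of global solutions with $\limsup t\|U(t)\|^p<\varepsilon_0$ form a meagre subset of $\mathcal H$.*

(c) *Suppose that $0\in\sigma(A)$ and $\langle f(u),u\rangle\le\frac12|A^{1/2}u|^2-c|u|^{2+p}$ with $c>0$. Then, for a residual set of data in a neighbourhood of $0$, the solution is global and $0<\limsup t^{1/p}|u(t)|<\infty$. If $0$ is isolated in $\sigma(A)$, these solutions satisfy $|u(t)|\asymp t^{-1/p}$.*

Part (c) answers (Q2) under a sign condition, with no potential.

**Corollary 4.** *Let $\Omega\subset\mathbb R^n$ be any open set, let $\alpha>0$ satisfy $(n-2)\alpha\le2$, and put $a_0=\frac1\alpha-\frac n4$. Let $u\not\equiv0$ be a finite energy solution of*
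$$u_{tt}+2\delta u_t-\Delta u=\pm|u|^\alpha u$$
*that tends to $0$ in $H^1_0(\Omega)$. If $\|u\|_{L^2}=o(t^{-a_0})$, which is automatic for $\alpha\ge4/n$, then $u$ is asymptotically free. If $\|u\|_{L^2}=O(t^{-a})$ with $a>\max\{a_0,0\}$, the relative error can be taken $O(t^{-\alpha(a-a_0)})$.*

Here $t^{-a_0}$ is the self-similar $L^2$ rate. No localization of the data is assumed.

**Method.** The classical way to construct a profile ([13], [1, Proposition 4.1]) is to cut the spectrum at a fixed rate, integrating faster modes forward and slower modes backward. We let the cut move with time, following the slope of the concave envelope of $-\log\|U\|$. The relative perturbation $|g|/\|U\|$ need not be integrable. It is enough that its integral be small on intervals where $\|U\|$ is comparable to a single exponential.

## 2. Linear preliminaries

Put $m=\|U\|$ and $J=\langle u,u'\rangle+\delta|u|^2$, so that $m^2=E+2\delta J$. The standard identities

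$$E'=-4\delta|u'|^2+2\langle u',g\rangle,\qquad J'=|u'|^2-|A^{1/2}u|^2+\langle u,g\rangle$$

give

$$(m^2)'=-2\delta E+2\langle u'+\delta u,g\rangle.\tag{6}$$

Also $E\le2m^2$. Let $S(t)$ be the group of free solutions. By (6), $\|S(t)\|\le1$ for $t\ge0$.

**Lemma 5.** *For every real $\theta\ne\delta$ there are complementary bounded projections $P_\theta,Q_\theta$, commuting with $S$, such that*

$$\|S(t)Q_\theta\|\le M_\theta e^{-\theta t}\quad(t\ge0),\qquad \|S(t)P_\theta\|\le M_\theta e^{-\theta t}\quad(t\le0).$$

*One constant $M\ge1$ works for all $\theta\le\delta/2$. Moreover, for every free $V\neq0$, the limit $-\lim t^{-1}\log\|V(t)\|$ exists and belongs to $\mathcal D$.*

*Proof.* Let $\omega=|\delta-\theta|$, and let $H_\theta$ be the spectral subspace of $A$ for $(-\infty,\delta^2-\omega^2]$.

Consider a free solution with values in $H_\theta^\perp$, and put $w=e^{\delta t}u$. Then $w''+(A-\delta^2)w=0$. The quantity

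$$G=|w'|^2+|A^{1/2}w|^2+(2\omega^2-\delta^2)|w|^2\ge|w'|^2+\omega^2|w|^2$$

satisfies $|G'|=4\omega^2|\langle w,w'\rangle|\le2\omega G$. It is comparable to $e^{2\delta t}\|U\|^2=G+2(\delta^2-\omega^2)|w|^2$. Hence $\|S(t)\|\le Ce^{-\delta t+\omega|t|}$ on this part of $\mathcal H$, for all real $t$.

On $H_\theta$ put $R_\pm=\delta\pm\sqrt{\delta^2-A}$. Then $0\le R_-\le\delta-\omega$ and $\delta+\omega\le R_+\le2\delta$. Since $R_+-R_-\ge2\omega$, the space $H_\theta\times H_\theta$ is the topological direct sum of the two spaces $\mathcal L_\pm=\{(x,-R_\pm x)\}$. On them $S(t)$ acts as $e^{-tR_\pm}$.

We have split $\mathcal H$ into three invariant summands. For $\theta<\delta$, let $P_\theta$ be the projection onto $\mathcal L_-$. For $\theta>\delta$, let $Q_\theta$ be the projection onto $\mathcal L_+$. The bounds follow. The constants are uniform for $\omega\in[\delta/2,\delta]$. For $\theta<0$ we have $P_\theta=0$ and can take $M_\theta=1$.

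Let $V\neq0$ be free. If $P_\theta V(0)=0$, then $\|V(t)\|\le Ce^{-\theta t}$. Otherwise the identity $P_\theta V(0)=S(-t)P_\theta V(t)$ gives $\|V(t)\|\ge ce^{-\theta t}$. This holds for every $\theta\neq\delta$, so the limit exists. It lies in $[0,2\delta]$, since $P_\theta=0$ for $\theta<0$ and $P_\theta=I$ for $\theta>2\delta$. Near a point outside $\mathcal D$ the projection $P_\theta$ does not depend on $\theta$, so such a point cannot be the limit. ∎

Write $R$ for $R_-$ on $H_{\delta/2}$; there $A=R(2\delta-R)$. For $0\le\theta\le\delta/2$ we have $P_\theta=\mathbf 1_{[0,\theta]}(R)P_{\delta/2}$. Thus $P_\theta$ is strongly right-continuous in $\theta$, and

$$E\le C\theta\|U\|^2\quad\text{on the range of }P_\theta.\tag{7}$$

**The Green operator with a moving cut.** Let $I$ be a closed interval with left endpoint $T$. Let $\theta:I\to[0,\delta/2]$ be nonincreasing and left-continuous. For $g\in C(I;H)$ define

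$$(\mathcal G_\theta g)(t)=\int_IS(t-s)\big(\mathbf 1_{\{s\le t\}}-P_{\theta(s)}\big)(0,g(s))\,ds.$$

The integrand is measurable because $s\mapsto P_{\theta(s)}$ is strongly left-continuous. By Lemma 5,

$$\|(\mathcal G_\theta g)(t)\|\le M\int_Ie^{-\theta(s)(t-s)}|g(s)|\,ds.\tag{8}$$

Suppose the right side is finite at $t=T$. Then

$$(\mathcal G_\theta g)(t)=\int_T^tS(t-s)(0,g(s))\,ds-S(t-T)\int_IS(T-s)P_{\theta(s)}(0,g(s))\,ds,$$

so $\mathcal G_\theta g$ solves the linear equation with forcing $g$. The same holds for any constant $\theta\ne\delta$, with $M_\theta$ in place of $M$.

## 3. Decay of the energy

We first show that (3) implies $m\to0$. Put $\bar q=\min\{q,2\}$ and $h(x)=K2^{-\bar q/2}x^{q/2}$, so that $h(E_*)=2\delta$.

Write $|A^{1/2}u|^2=\frac E2(1+s)$ and $|u'|^2=\frac E2(1-s)$, with $|s|\le1$. Bernoulli's inequality gives

$$(1-s^2)^{1/2}(1+s)^{q/2}\le2^{(q-\bar q)/2}(1+\bar qs/2).$$

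Therefore

$$2K|u'|\,|A^{1/2}u|^{1+q}\le h(E)\Big(E+\frac{\bar q}2\big(|A^{1/2}u|^2-|u'|^2\big)\Big).\tag{9}$$

Let $F=m^2$. By (3), $\liminf F<E_*$. Fix any $\eta>0$ with $3\eta<E_*$ and $\liminf F<E_*-2\eta$.

Consider the times at which $F$ lies in the band $[\eta,E_*-\eta]$. At these times $g$ and $F'$ are bounded, $J=o(1)$, and $E=F+o(1)$. Put $Z=F+\frac{\bar q}2h(F)J$. By (6), (9) and the formula for $J'$, at such times

$$Z=F+o(1),\qquad Z'\le-(2\delta-h(F))F+o(1)\le-c_\eta+o(1),$$

with $c_\eta>0$.

So at late times $F$ cannot remain in the band forever, and it cannot increase by $\eta$ while remaining in it. Start at a late time with $F<E_*-2\eta$. Then $F$ never reaches $E_*-\eta$. It therefore takes a value at most $\eta$, and afterwards never reaches $2\eta$. Since $\eta$ is arbitrarily small, $m\to0$.

Now $|g|\le Cm^{1+p_0}$, so $|(m^2)'|\le Cm^2$. Since $u\not\equiv0$, we obtain

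$$m(t)\ge ce^{-Ct}>0,\qquad \beta:=|g|/m\le Cm^{p_0}\to0.\tag{10}$$

## 4. The exponential rate

Let $r=\liminf(-t^{-1}\log m)$. It is finite by (10).

**The case $r>0$.** Take $\gamma\in(r,(1+p_0)r)$ with $\gamma\ne\delta$. Then $\int_0^\infty e^{\gamma s}|g|\,ds<\infty$, so $\|\mathcal G_\gamma g\|=O(e^{-\gamma t})$ by (8).

The free solution $V=U-\mathcal G_\gamma g$ therefore satisfies $\liminf(-t^{-1}\log\|V\|)=r$. By Lemma 5 this is a limit, and $r\in\mathcal D$. Hence $\|U-V\|=o(\|V\|)$, and the limit also exists for $U$. This proves part 1.

**The case $r=0$.** The next lemma adapts the two-point convexity argument of [11].

**Lemma 6.** *Let $\theta\le\delta/2$ and $w=e^{\theta t}m$. Suppose that*
$$\max_{[t_1,t_2]}w\ge4M\max\{w(t_1),w(t_2)\}.$$
*Then there is $[s_1,s_2]\subset[t_1,t_2]$ on which $w(s_1)\le w\le4Mw(s_1)$, and such that $\int_{s_1}^{s_2}\beta\ge1/(2M)$.*

*Proof.* Let $w^*$ be the maximum. Let $(s_1,s_2)$ be the component of $\{w>w^*/(4M)\}$ containing a maximum point $t^*$. Apply Duhamel's formula to $Q_\theta U$ from $s_1$, and to $P_\theta U$ from $s_2$. Evaluating at $t^*$ gives

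$$w^*\le M\big(w(s_1)+w(s_2)\big)+M\int_{s_1}^{s_2}\beta w\le\frac{w^*}2+Mw^*\int_{s_1}^{s_2}\beta.\qquad∎$$

Fix $\theta\in(0,\delta/2]$. On an interval provided by Lemma 6 we have $m(t)\le4Mm(s_1)e^{-\theta(t-s_1)}$. By (10), this gives $1/(2M)\le Cm(s_1)^{p_0}/\theta$, which is impossible for large $s_1$.

Hence, for some $T$ and all $t>T$,

$$\max_{[T,t]}w<4M\max\{w(T),w(t)\}.$$

Since $r=0$, the function $w$ is unbounded, so the left side eventually exceeds $4Mw(T)$. Thus there is $T_\theta$ such that

$$m(s)\le4Me^{\theta(t-s)}m(t)\qquad(T_\theta\le s\le t).\tag{11}$$

In particular $t^{-1}\log m\to0$.

For $\theta\le\delta/4$, Duhamel's formula and (11) give

$$\|Q_{2\theta}U(t)\|\le4M^2m(t)\Big(e^{-\theta(t-T_\theta)}+\int_{T_\theta}^te^{-\theta(t-s)}\beta(s)\,ds\Big)=o(m(t)).$$

By (7), $\limsup E/m^2\le C\theta$ for every small $\theta$. Therefore

$$E=o(|u|^2),\qquad m\sim\sqrt2\,\delta|u|.\tag{12}$$

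This forces $0\in\sigma(A)$, so $0\in\mathcal D$.

**Proof of part 3.** Choose $\theta_1\in(0,\delta/4]$ with $P_{2\theta_1}=P_0$, and put $y=\|Q_0U\|$. The range of $P_0$ is $\ker A\times\{0\}$, so $E\le2y^2$. Hence $M|g|\le Cm^{1+p}+\theta_1y$ on some half-line $[T,\infty)$. Duhamel's formula and Gronwall's lemma give

$$y(t)\le Ce^{-\theta_1t}+C\int_T^te^{-\theta_1(t-s)}m(s)^{1+p}\,ds.$$

By (11) with $\theta=\theta_1/(2+2p)$, the right side is $O(m(t)^{1+p})$. Together with (12), this is the second inequality in (2). It implies that $(|u|^{-p})'$ is bounded, which gives the first. ∎

## 5. Subexponential profiles

Throughout this section $r=0$. By (12), the hypotheses on $|u|$ in part 2 also hold for $m$.

Call a compact interval $I$ *$L$-flat* if $\ell\le m\le L\ell$ on $I$ for some function $\ell(t)=ce^{-\theta t}$ with $c>0$ and $\theta\in\mathbb R$. For a continuous function $b\ge0$ put

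$$b_L^\sharp(T)=\sup\Big\{\int_Ib:\ I\subset[T,\infty)\text{ is }L\text{-flat}\Big\}.$$

Call $b$ *negligible* if $b^\sharp_L(T)\to0$ as $T\to\infty$, for every $L\ge1$.

### 5.1 The perturbation is negligible

**Lemma 7.** (a) *If $k>0$ and $tm^k\to0$, then $m^k$ is negligible.*

(b) *If $t^{a_*}m\to0$, then $\beta$ is negligible.*

*Proof.* (a) Let $\varepsilon(T)=\sup_{t\ge T}tm(t)^k$. Let $I\subset[T,\infty)$ be $L$-flat, and let $m_I,\ell_I$ be the maxima of $m,\ell$ on $I$. Put $d=\min\{|I|,2/(k|\theta|)\}$. Then $\int_I\ell^{k/2}\le d\,\ell_I^{k/2}$.

The interval $I$ contains a subinterval of length $d$ on which $\ell^k\ge e^{-2}\ell_I^k$. Its right endpoint $s$ satisfies $s\ge d$, so $d\,\ell_I^k\le e^2sm(s)^k$. Consequently

$$\int_Im^k\le m_I^{k/2}\int_Im^{k/2}\le e^2L^k\varepsilon(T).\tag{13}$$

(b) Put $N=E/m^2$. By (6),

$$\delta N\le-m'/m+\beta.\tag{14}$$

If $a_*=0$, then $p=\infty$ and $q\ge1$. Thus $\beta\le CNm\le\delta N/2$ for large $t$. By (14), $\delta N\le-2m'/m$ and $\beta\le-Cm'$. So $\beta$ is integrable, hence negligible.

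If $a_*>0$, put $k=1/a_*$ and $\kappa=1/(k+2)$. The definition of $a_*$ gives $k\le p$ and $2(1-\kappa)\le1+q$. Since $m$ is bounded, $|g|\le C(m^{1+k}+E^{1-\kappa})$. As $1-2\kappa=k\kappa$, Young's inequality gives, for every $\eta\in(0,1]$,

$$\beta\le C\big(m^k+N^{1-\kappa}m^{k\kappa}\big)\le\tfrac12\eta\delta N+C\eta^{-k-1}m^k .$$

Inserting (14) and absorbing the term in $\beta$, we get

$$\beta\le-\eta\,m'/m+C\eta^{-k-1}m^k.\tag{15}$$

This inequality is pointwise, so $\eta$ may depend on $t$. On an $L$-flat interval $I\subset[T,\infty)$ choose $\eta=\eta_0(m/m_I)^c$, with $c=k/(2k+2)$ and $\eta_0\in(0,1]$. Integrating (15) and using (13) gives

$$\int_I\beta\le\eta_0/c+C\eta_0^{-k-1}L^k\varepsilon(T).$$

Let $T\to\infty$, and then $\eta_0\to0$. ∎

### 5.2 Choice of the cut

**Proposition 8.** *Suppose that $\beta$ is negligible. There are $T\ge4/\delta$ and a nonincreasing left-continuous function $\theta:[T,\infty)\to(0,\delta/4]$ with the following properties. The kernel*

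$$\mathcal K(t,s)=e^{-\theta(s)(t-s)}\,\frac{m(s)}{m(t)}\qquad(s,t\ge T)$$

*is bounded by $4M$, and for every negligible $b$,*

$$\lim_{T'\to\infty}\ \sup_{t\ge T}\int_{T'}^\infty\mathcal K(t,s)b(s)\,ds=0,\qquad\lim_{t\to\infty}\int_T^\infty\mathcal K(t,s)b(s)\,ds=0.\tag{16}$$

*Proof.* **Step 1: $m$ is comparable to a log-convex function.** Choose $T\ge T_{\delta/2}$ with $\beta^\sharp_{4M}(T)<1/(2M)$. For $T\le t_1<t_2$, let $\ell=ce^{-\vartheta t}$ agree with $m$ at $t_1$ and $t_2$.

We claim that $m\le4M\ell$ on $[t_1,t_2]$. If $\vartheta>\delta/2$, this follows from (11) with $\theta=\delta/2$ and $t=t_2$. If $\vartheta\le\delta/2$ and the claim fails, Lemma 6 gives a $4M$-flat interval with $\int\beta\ge1/(2M)$, contrary to the choice of $T$.

Let $\phi$ be the least concave majorant of $-\log m$ on $[T,\infty)$. It is the supremum of the chords of $-\log m$, so the claim gives

$$e^{-\phi}\le m\le4Me^{-\phi}.\tag{17}$$

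Let $\theta$ be the left derivative of $\phi$. Since $\phi\to\infty$ and $\phi(t)/t\to0$, the function $\theta$ is positive and decreases to $0$. Increase $T$, keeping $\phi$ fixed, so that $T\ge4/\delta$ and $\theta\le\delta/4$ on $[T,\infty)$.

By (17) and concavity,

$$\mathcal K(t,s)\le4Me^{-B(t,s)},\qquad B(t,s):=\phi(s)+\theta(s)(t-s)-\phi(t)\ge0.$$

**Step 2: the level sets of $B(t,\cdot)$ are flat.** If $s_1$ lies between $t$ and $s_2$, then

$$B(t,s_2)-B(t,s_1)-B(s_1,s_2)=\big(\theta(s_1)-\theta(s_2)\big)(s_1-t)\ge0.\tag{18}$$

So $B(t,s)$ does not decrease as $s$ moves away from $t$. For $j=0,1,\dots$ the sets

$$I_j^\pm=\{s\ge T':\ \pm(s-t)\ge0,\ \ j\le B(t,s)<j+1\}$$

are therefore intervals, and they cover $[T',\infty)$.

Let $I\subset I_j^\pm$ be a compact interval, and let $s_2$ be its endpoint farthest from $t$. By (18), $0\le B(s,s_2)\le1$ for $s\in I$. Put $\ell(s)=e^{-\phi(s_2)-\theta(s_2)(s-s_2)}$. Then $e^{-\phi(s)}=\ell(s)e^{B(s,s_2)}$, so $I$ is $4eM$-flat by (17). It follows that

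$$\int_{T'}^\infty e^{-B(t,s)}b(s)\,ds\le2\sum_{j\ge0}e^{-j}\,b^\sharp_{4eM}(T'),$$

uniformly in $t$. This proves the first limit in (16).

For fixed $s$ we have $B(t,s)\to\infty$ as $t\to\infty$, because $\theta(s)>0$ and $\phi(t)=o(t)$. Dominated convergence on $[T,T']$ and the first limit give the second. ∎

### 5.3 Proof of part 2

Suppose that $m=o(t^{-a_*})$. By Lemma 7, Proposition 8 applies. By (8) and (16), the function $\mathcal G_\theta g$ is well defined on $[T,\infty)$, and

$$\|(\mathcal G_\theta g)(t)\|\le Mm(t)\int_T^\infty\mathcal K(t,s)\beta(s)\,ds=o(m(t)).$$

Since $U-\mathcal G_\theta g$ is free, $u$ is asymptotically free. This also completes the proof of (4).

Now suppose that $m=O(t^{-a})$ with $a>a_*$, and write $\mu=\mu(a)$. We claim that

$$\int_s^{2s}\beta\le Cs^{-\mu}\qquad(s\ge T).\tag{19}$$

By (14) and (15) with $\eta=1$, we have $\delta N\le-2m'/m+Cm^k$, where $ak>1$. If $a_*=0$, the same holds for large $t$ without the last term. Hence, for each $c>0$,

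$$\int_s^{2s}Nm^c\le C_c\,s^{-ac}.\tag{20}$$

We have $\beta\le C(m^p+E^{(1+q)/2}/m)$. The first term, if present, contributes $O(s^{1-ap})$ to (19). The second contributes $O(s^{(1-q)/2-aq})$, as follows.

- If $q\le1$, it equals $(Nm^{2q/(1+q)})^{(1+q)/2}$. Apply Hölder's inequality and (20).
- If $q>1$, then (20) gives $\int_{t/2}^tE\le Ct^{-2a}$. Also $E'\le|g|^2/(4\delta)\le C(t^{-2-2a}+E^2)$. Gronwall's lemma, started at a minimum point of $E$ in $[t/2,t]$, gives $E(t)\le Ct^{-1-2a}$. Now write the term as $E^{(q-1)/2}Nm$ and apply (20).

This proves (19).

Use the cut $\tilde\theta(s)=\theta(s)+1/s$, which is at most $\delta/2$. By (8), the bound $\mathcal K\le4M$, and (19),

$$\frac{\|(\mathcal G_{\tilde\theta}g)(t)\|}{m(t)}\le C\int_T^\infty e^{-t/s}\beta(s)\,ds\le C\sum_{j\in\mathbb Z}(2^jt)^{-\mu}e^{-2^{-j-1}}\le Ct^{-\mu}.$$

Taking $V=U-\mathcal G_{\tilde\theta}g$ finishes the proof of Theorem 1. ∎

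## 6. Proof of Theorem 2

**(a)** The point $0$ is an accumulation point of $\sigma(R)$. Choose $r_j\in(0,1]$ with

$$\tfrac32r_j\in\sigma(R),\qquad r_{j+1}\le r_j/4,\qquad r_{j+1}^a\le e^{-1/r_j}.$$

Choose unit vectors $\xi_j$ in the spectral subspaces of $R$ for $[r_j,2r_j]$. These subspaces are mutually orthogonal. Put $t_j=1/r_j$ and, for $\varepsilon_1>0$,

$$v(t)=\varepsilon_1\sum_jr_j^ae^{-tR}\xi_j.$$

This is a free solution. Since $(r_j)$ is lacunary, $\|V(t)\|\le C\varepsilon_1t^{-a}$. Splitting the sum after the $j$-th term gives $\|V(t_j^2)\|\le C\varepsilon_1e^{-t_j}$. Since $A\ge\delta R$ on $H_{\delta/2}$, on $[t_j,3t_j]$ we have

$$|v|\ge c\varepsilon_1t_j^{-a},\qquad|A^{1/2}v|\ge c\varepsilon_1t_j^{-a-1/2}.\tag{21}$$

Take $\chi\in C_c^\infty((1,3))$ with $0\le\chi\le1$ and $\chi=1$ near $2$. With $\mu=\mu(a)\geq0$ and $\eta\in(0,1]$, set

$$u=\zeta v,\qquad\zeta(t)=1+\eta\sum_jt_j^{-\mu}\chi(t/t_j).$$

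Then $\|U\|\le C\|V\|$. Fix $\varepsilon_1$ so that $\|U\|\le\varepsilon t^{-a}$. The times $t_j^2$ give the claimed lower limit, and (21) excludes exponential decay.

The forcing $g=\zeta''v+2\zeta'(v'+\delta v)$ is supported in the intervals $[t_j,3t_j]$, where $|g|\le C\eta t_j^{-1-a-\mu}$. We have

$$\min\{a(1+p),(a+\tfrac12)(1+q)\}=1+a+\mu.$$

So (21) shows that (1) holds when $\eta$ is small.

Finally, $U(t_j)=V(t_j)$ and $U(2t_j)=(1+\eta t_j^{-\mu})V(2t_j)$. For any free $\tilde V$, the contractivity of $S$ gives

$$\|(U-\tilde V)(t_j)\|+\|(U-\tilde V)(2t_j)\|\ge\|U(2t_j)-S(t_j)U(t_j)\|\ge c\,t_j^{-a-\mu}.$$

Thus $\|U-\tilde V\|$ is not $o(t^{-\mu}\|U\|)$.

**(b)** Let $\varrho=\sqrt{E_0/2}$, so that $K\varrho^q>2\delta$. View $H=\ell^2(\mathbb C)$, indexed by $k\ge1$, as a real Hilbert space. For small $\varepsilon>0$ put

$$\Lambda=\operatorname{diag}(e^{3k}),\qquad A=\Lambda^2,\qquad\Theta=\operatorname{diag}(\varepsilon/k),\qquad\xi=(e^{-k})_k,$$

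$$y(t)=\frac{e^{t(i\Lambda-\Theta)}\xi}{|e^{-t\Theta}\xi|},\qquad u=\varrho\Lambda^{-1}y.$$

Set $Z_y=\langle\Theta y,y\rangle-\Theta$. Componentwise, $y'=(i\Lambda+Z_y)y$. Also $\langle\Theta y,y\rangle'=2\langle\Theta y,Z_yy\rangle$. Differentiating twice gives $u''+2\delta u'+Au=\varrho\Psi(y)$, where

$$\Psi(y)=2i(\delta+Z_y)y+\big(Z_y^2+2\delta Z_y+2\langle\Theta y,Z_yy\rangle\big)\Lambda^{-1}y.$$

This is a continuous polynomial map on $H$. For $|y|\le2$ it satisfies $|\Psi(y)|\le(2\delta+C\varepsilon)|y|$, with $C$ depending only on $\delta$.

Take a smooth $\chi$ supported in $[1-\varepsilon,1+\varepsilon]$, with $0\le\chi\le1$ and $\chi(1)=1$. Define

$$f(w)=\varrho\,\chi\big(|\Lambda w|^2/\varrho^2\big)\,\Psi(\Lambda w/\varrho).$$

This map is smooth and Lipschitz, and it vanishes near $0$. Choose $\varepsilon$ so that $2\delta+C\varepsilon\le K\varrho^q(1-\varepsilon)^{q/2}$. Then $|f(w)|\le K|\Lambda w|^{1+q}$. Since $|y(t)|=1$, the function $u$ solves the equation with this $f$.

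As $d\to\infty$, we have $\sum_ke^{-ck-d/k}=e^{-(2+o(1))\sqrt{cd}}$. Therefore

$$|u(t)|^2=\varrho^2\,\frac{\sum_ke^{-8k-2\varepsilon t/k}}{\sum_ke^{-2k-2\varepsilon t/k}}=e^{-(4+o(1))\sqrt{\varepsilon t}}.$$

Finally, $|\Lambda u|=\varrho$ and $u'=i\varrho y+Z_yu$, so $E\to2\varrho^2=E_0$. ∎

## 7. Proof of Theorem 3

For a function $W$ with values in $\mathcal H$, let $w$ denote its first component.

**(a)** Put $m=\|V\|$ and let $r$ be its exponential rate. We solve $W=\mathcal G_\theta f(v+w)$ among continuous functions on $[T',\infty)$, and then take $U=V+W$. If $\|W\|\le m$, then (5) gives $|f(v+w)|\le Cm^{1+p}$, and the Lipschitz constant in $W$ is at most $Cm^p$.

If $r=0$, apply Proposition 8 to $V$, for which $\beta=0$. The function $b=m^p$ is negligible by Lemma 7(a). By (8) and the first limit in (16), for large $T'$ the map is a contraction of $\{\|W\|\le m\}$ in the norm $\sup\|W\|/m$. By the second limit, the fixed point is $o(m)$.

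If $r>0$, take a constant $\theta\in(r,(1+p)r)$ with $\theta\neq\delta$. Work in $\{\|W\|\le e^{-\theta t}\}$ with the norm $\sup e^{\theta t}\|W\|$. The integrals $\int_{T'}^\infty e^{\theta s}m^{1+p}$ and $\int_{T'}^\infty m^p$ tend to $0$. By (8), the map is again a contraction of this set for large $T'$.

**(b)** Put $\nu=1/(2p)$. For large integers $n$, let $\mathcal C_n$ be the set of values $U(n)$ of solutions on $[n,\infty)$ that satisfy $t\|U(t)\|^p\le\varepsilon_0$ for all $t\ge n$. These solutions stay well inside the domain of $f$, so $\mathcal C_n$ is closed by continuous dependence. We show that it has empty interior.

Let $U$ be such a solution. Let $\tau>n$ and $\eta=16(\varepsilon_0/\tau)^{1/p}$. Since $0\in\sigma(A)$, we have $P_\theta\ne0$ for all small $\theta>0$. Choosing data in its range gives a free $V$ with $\|V(t)\|\le\eta$ for $t\ge0$ and $\|V(\tau)\|\ge\eta/2$.

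Give $C([n,\tau];\mathcal H)$ the norm $\sup(t/\tau)^\nu\|W(t)\|$. On the closed ball of radius $2\eta$ consider the map

$$W\mapsto V+\mathcal G_\theta\big(f(u+w)-f(u)\big),\qquad\theta(s)=\nu/s\le\delta/2.$$

On this ball $s\|W(s)\|^p\le32^p\varepsilon_0$. So the Lipschitz constant of the nonlinearity at time $s$ is at most $C\varepsilon_0/s$. Moreover

$$\int_0^\infty e^{-\nu(t-s)/s}s^{-1-\nu}\,ds=C_\nu t^{-\nu}.$$

By (8), we can fix $\varepsilon_0$, independently of $n$, $\tau$ and $U$, so that the map has Lipschitz constant at most $1/8$. It then preserves the ball, and its fixed point satisfies

$$\|W(\tau)\|\ge\eta/2-\eta/4=\eta/4,\qquad\|W(n)\|\le2\eta(\tau/n)^\nu.$$

The function $U+W$ solves the equation on $[n,\tau]$. Since $\|U(\tau)\|\le\eta/16$, it violates the defining bound at time $\tau$. By uniqueness, $U(n)+W(n)\notin\mathcal C_n$. As $\tau\to\infty$ we have $W(n)\to0$. So $\mathcal C_n$ is nowhere dense.

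The equation is a locally Lipschitz perturbation of a group, so its time-$n$ map is a homeomorphism between open subsets of $\mathcal H$. The preimages of the sets $\mathcal C_n$ are therefore nowhere dense. Their union contains all the data in question.

**(c)** By (6), the sign condition, and $2\langle u',g\rangle\le\delta|u'|^2+|g|^2/\delta$,

$$(m^2)'\le-\delta E-2\delta c|u|^{2+p}+Cm^{2+2p}\le-c'm^{2+p}$$

whenever $m$ is small. Hence small data give global solutions with $m=O(t^{-1/p})$. By (b), a residual set of them satisfy $\limsup tm^p\ge\varepsilon_0$, and so have $r=0$. The conclusions follow from (12) and part 3 of Theorem 1. ∎

## 8. Proof of Corollary 4

Let $A$ be the Dirichlet Laplacian on $H=L^2(\Omega)$. The Gagliardo–Nirenberg inequality gives

$$\|g\|_2\le C\|u\|_2^{1+\alpha-n\alpha/2}\|\nabla u\|_2^{n\alpha/2},$$

with nonnegative exponents. If $\alpha\ge4/n$, the bounded solution $u$ satisfies (1) with $p=\infty$ and $q=1$. Then $a_*=0$, and (4) shows that $u$ is asymptotically free.

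In general, let $a>0$ with $a\ge a_0$, and put

$$\mu=\alpha(a-a_0),\qquad p=\frac{1+\mu}a,\qquad q=\frac{1+2\mu}{1+2a},\qquad z=\|\nabla u\|_2^{2a/(1+2a)}.$$

The bound for $\|g\|_2$ is a monomial of degree $1+p$ in $\|u\|_2$ and $z$. Also $z^{1+p}=\|\nabla u\|_2^{1+q}$. So (1) holds with these exponents, and $\mu(a)=\mu$. We have $a_*=a_0$ when $a=a_0$, and $a_*<a$ when $a>a_0$. The remaining assertions now follow from Theorem 1. ∎
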